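\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\dv}{d_{\mathrm{vol}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}

\title{Uniform Convergence of the Kernel Density Estimator\\
under the Volume Dimension: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequality of Kim, Shin, Rinaldo and Wasserman, which bounds the distance between a kernel density estimator (KDE) and its mean, uniformly over locations and bandwidths, in terms of the volume dimension of the sampling distribution. The original proof relies on Talagrand's concentration inequality and on a maximal inequality for VC classes. The only probability inequalities used here are those of Markov and of Hoeffding for random signs. We compare the sample with an independent copy through one union bound, which controls the deviation and the empirical variance together. The theorem is recovered under the same assumptions and with the same logarithmic factor, in a slightly stronger form that assigns to each bandwidth its own rate. The bounds for Lipschitz kernels and for derivatives of the KDE follow in the same way.
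\end{abstract}

\section{Introduction}
\label{sec:intro}

Kernel smoothing \citep{Parzen1962} is a standard way to estimate a density, and it remains useful when no density exists. Given an i.i.d.\ sample $X_1,\dots,X_n$ from a Borel distribution $P$ on $\R^d$, a kernel $K$ and a bandwidth $h>0$, the kernel density estimator (KDE) and its mean are
\[
\hat p_h(x):=\frac1{nh^d}\sum_{i=1}^nK\left(\frac{x-X_i}{h}\right),\qquad p_h(x):=\mathbb E[\hat p_h(x)].
\]
In clustering and topological data analysis the target is often $p_h$ itself, and the bandwidth may be chosen from the data. One then needs to control $|\hat p_h(x)-p_h(x)|$ for all $x$ and $h$ at once.

For bounded densities, sharp rates were obtained by \citet{GineG2002} along a sequence of bandwidths and by \citet{EinmahlM2005} uniformly in the bandwidth. \citet{Jiang2017} gave finite-sample bounds that also cover densities on manifolds. \citet[Theorem 12]{KimSRW2019} replaced these hypotheses by a single exponent, the volume dimension $\dv$ of $P$ on a set $\X\subset\R^d$. They proved that, with probability at least $1-\delta$,
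\begin{equation}
\sup_{h\ge l_n,\,x\in\X}|\hat p_h(x)-p_h(x)|
\le C\left(\sqrt{\frac{(\log(1/l_n))_++\log(2/\delta)}{nl_n^{2d-\dv+\epsilon}}}+\frac{(\log(1/l_n))_++\log(2/\delta)}{nl_n^{d}}\right).
\label{eq:intro}
\end{equation}
Their proof follows \citet{SriperumbudurS2012} and rests on two substantial results. One is Talagrand's inequality \citep{Talagrand1996,Bousquet2002}. The other is the bound on expected suprema of \citet{GineG2001}, which in turn combines symmetrization, chaining and the contraction principle.

The goal of this paper is to prove \eqref{eq:intro} from first principles. We keep one symmetrization and one chaining sum, and dispense with the rest. The idea is to bound the difference between the sample and an independent copy in terms of the second moment \emph{on the copy alone}. This costs only the addition of the squares of the net functions to the union bound that chaining already requires. The copy is independent of the data, so its second moment can then be handled by Markov's inequality, one function at a time.

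Our contributions are as follows.
\begin{enumerate}
\item We prove \eqref{eq:intro} at full strength without Talagrand's inequality, the contraction principle, or any bound on an expected supremum. The whole empirical process argument is Appendix~\ref{app:class}.
\item We bound the error at each $h$ by the rate belonging to that $h$, on one event. Uniformity in the bandwidth then follows by monotonicity, with no peeling and no covering of the normalized kernels $h^{-d}K((x-\cdot)/h)$.
\item We obtain the second moment of the kernel from one pointwise inequality, in place of a smoothing argument and Stieltjes integration by parts.
\end{enumerate}

The devices we combine are classical. The second sample goes back to \citet{VapnikC1971}, and exponential bounds by chaining to \citet{Dudley1978}, \citet{Alexander1984} and \citet{Massart1986}. Our use of squares is a form of Le Cam's square root trick; see \citet{GineZ1984} and \citet[Section II.6]{Pollard1984}, where it is a separate lemma and is applied to KDEs with bandwidths for which a $\log n$ factor is affordable. Inequalities like our Theorem~\ref{thm:class} are known consequences of Talagrand's inequality and peeling \citep{GineK2006}, so what we offer is the proof.

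The closest arguments are those of \citet{LiLS2001} and \citet{Panchenko2003}, who both chain on a randomly swapped double sample. The former, simplified for set systems by \citet{CsikosM2020}, measures a nonnegative function by its mean, whereas the assumptions behind \eqref{eq:intro} control only the second moment of a signed kernel. The latter uses Talagrand's convex distance inequality, while remarking that chaining would also give the tails, and its bound contains the sample variance, which would still have to be controlled. Two recent direct proofs lose a factor $\log n$. \citet{Portier2026} treats $[0,1]$-valued VC-subgraph classes and applies the result to KDEs on the line, and \citet[Lemma 21]{LiHJ2026} prove a uniform Bernstein inequality under the covering condition used here. Neither gives \eqref{eq:intro} when $\log(1/l_n)=o(\log n)$.

\section{Notation}
\label{sec:notation}

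We write $\|\cdot\|$ for the Euclidean norm, $\B(x,r)$ for the open ball, and $a_+:=\max\{a,0\}$. For a measure $Q$, let $Qf:=\int f\,dQ$ and $\|f\|_Q:=(Qf^2)^{1/2}$. The empirical measure of the sample is $P_n$. The covering number $\mathcal N(\F,L_2(Q),\eta)$ is the least number of $L_2(Q)$-balls of radius $\eta$, centered in $\F$, that cover $\F$. Throughout, $\X\subset\R^d$, $l_n>0$ and $\delta\in(0,1)$ are fixed, $K$ is a Borel function with $0<\|K\|_\infty<\infty$, and $K_{x,h}:=K((x-\cdot)/h)$. The usual measurability convention is recalled in Appendix~\ref{app:background}.

\section{Volume Dimension}
\label{sec:dimension}

The distribution enters only through the mass it gives to balls. The definition and assumptions in this paper are those of \citet{KimSRW2019}.

\begin{definition}[Volume Dimension]
The \emph{volume dimension} $\dv$ of $P$ on $\X$ is the supremum of all $s\ge0$ for which
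\begin{equation}
\limsup_{r\to0}\sup_{x\in\X}\frac{P(\B(x,r))}{r^s}<\infty.
\label{eq:dim}
\end{equation}
\end{definition}

\begin{assumption}
\label{ass:exact}
Condition \eqref{eq:dim} holds at $s=\dv$.
\end{assumption}

We take $\dv$ to be finite. From now on we fix $\epsilon\in(0,\dv)$, allowing also $\epsilon=0$ if $\dv=0$ or Assumption~\ref{ass:exact} holds, and we set
\[
s:=\dv-\epsilon.
\]

\begin{lemma}
\label{lem:ball}
There is $M<\infty$ such that $P(\B(x,r))\le Mr^s$ for all $x\in\X$ and $r>0$. If $P(\X)>0$, then $\dv\le d$.
\end{lemma}

\section{Uniform convergence of the Kernel Density Estimator}
\label{sec:kde}

The error of the KDE is a rescaled deviation of the empirical measure:
\begin{equation}
\hat p_h(x)-p_h(x)=h^{-d}(P_n-P)K_{x,h}.
\label{eq:identity}
\end{equation}
To bound it we import a single exponential inequality.

\begin{proposition}[\citealp{Hoeffding1963}]
\label{prop:hoeffding}
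Let $\xi_1,\dots,\xi_n$ be independent uniform signs and let $c_1,\dots,c_n\in\R$. For $t>0$, the probability that $|\sum_i\xi_ic_i|>(2t\sum_ic_i^2)^{1/2}$ is at most $2e^{-t}$.
\end{proposition}

From it we derive, in Appendix~\ref{app:class}, the following bound, which holds at all variance levels simultaneously.

\begin{theorem}
\label{thm:class}
Let $\F$ be a class of measurable functions with values in $[-1,1]$. Suppose that, for some $A\ge2$ and $\nu\ge1$,
\begin{equation}
\mathcal N(\F,L_2(Q),\eta)\le(A/\eta)^\nu\quad\text{for all probability measures $Q$ and all }\eta\in(0,1).
\label{eq:cover}
\end{equation}
Let $L(\sigma):=4\nu\log(2A/\sigma)+\log(1/\delta)$. Then, with probability at least $1-\delta$, for all $\sigma\in(0,1]$ and all $f\in\F$ with $Pf^2\le\sigma^2$,
\begin{equation}
|P_nf-Pf|\le29\,\sigma\sqrt{\frac{L(\sigma)}n}+\frac{4L(\sigma)}n.
\label{eq:class}
\end{equation}
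\end{theorem}

The variance level of $K_{x,h}$ is determined by the volume dimension, provided the kernel decays fast enough.

\begin{assumption}
\label{ass:integrable}
With $G(t):=\sup_{\|y\|\ge t}K(y)^2$, either $\dv=0$ or $\int_0^\infty t^{\dv-1}G(t)\,dt<\infty$.
\end{assumption}

\begin{lemma}
\label{lem:moment}
Under Assumption~\ref{ass:integrable}, there is $V\in(0,\infty)$, depending only on $P$, $\X$, $K$ and $\epsilon$, such that
\begin{equation}
PK_{x,h}^2\le Vh^s\quad\text{for all }x\in\X,\ h>0.
\label{eq:moment}
\end{equation}
\end{lemma}

Below, $V$ may be any constant satisfying \eqref{eq:moment}, including the one that \citet{KimSRW2019} call $C_{k=2,P,K,\epsilon}$.

\subsection{Uniformity on a ray of bandwidths}
\label{subsec:ray}

The remaining hypothesis limits the size of the family of translated and dilated kernels.

\begin{assumption}
\label{ass:vc}
There are $A,\nu>0$ such that the class $\{K_{x,h}/\|K\|_\infty:x\in\X,\ h\ge l_n\}$ satisfies \eqref{eq:cover}.
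\end{assumption}

Enlarging first $A$ and then $\nu$, we may suppose that $A\ge2$ and $\nu\ge1$. The original assumption also asks for $\|K\|_2<\infty$, which we do not need. We can now state the main result. Its second part is Theorem 12 of \citet{KimSRW2019}.

\begin{theorem}
\label{thm:main}
Suppose that Assumptions~\ref{ass:integrable} and~\ref{ass:vc} hold, and let $\Lambda(h):=s\,(\log(1/h))_++\log(2/\delta)$. With probability at least $1-\delta$, for all $x\in\X$ and $h\ge l_n$,
\begin{equation}
|\hat p_h(x)-p_h(x)|\le C_0\left(\sqrt{\frac{\Lambda(h)}{nh^{2d-s}}}+\frac{\Lambda(h)}{nh^d}\right),
\label{eq:each}
\end{equation}
where $C_0$ depends only on $A$, $\nu$, $\|K\|_\infty$ and $V$. On the same event, if $\dv\le d$ (or merely $s\le2d$),
\begin{align}
&\sup_{h\ge l_n,\,x\in\X}|\hat p_h(x)-p_h(x)|\nonumber\\
&\quad\le C\left(\frac{(\log(1/l_n))_+}{nl_n^d}+\sqrt{\frac{(\log(1/l_n))_+}{nl_n^{2d-\dv+\epsilon}}}+\sqrt{\frac{\log(2/\delta)}{nl_n^{2d-\dv+\epsilon}}}+\frac{\log(2/\delta)}{nl_n^d}\right),
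\label{eq:ray}
\end{align}
with $C=2dC_0$.
\end{theorem}

\begin{remark}
\citet{KimSRW2019} work with $\dv\le d$ throughout, and by Lemma~\ref{lem:ball} this is automatic when $P(\X)>0$. For null sets $\X$ some such restriction is necessary. Take $d=1$, $\X=\{0\}$, $K=\frac12\mathbf 1_{[-1,1]}$ and $P([0,t])=t^4$ for $t\in[0,1]$, so that we may take $s=\dv=4$. For $l_n=n^{-1/4}$ the right side of \eqref{eq:ray} is $O(n^{-3/4}\log n)$, while the error at $h=1/2$ is of order $n^{-1/2}$.
\end{remark}

\subsection{Fixed bandwidth}
\label{subsec:fixed}

For one bandwidth and a bounded set $\X$, smoothness of the kernel can replace Assumption~\ref{ass:vc}, as in Corollary 15 of \citet{KimSRW2019}.

\begin{corollary}
\label{cor:fixed}
Let $\X\subset\B(0,R)$, let $K$ be $M_K$-Lipschitz and satisfy Assumption~\ref{ass:integrable}, and fix $h>0$. With probability at least $1-\delta$, \eqref{eq:each} holds for all $x\in\X$, with $(\log(1/h))_++\log(2/\delta)$ in place of $\Lambda(h)$ and with $C_0$ depending only on $R$, $M_K$, $\|K\|_\infty$, $d$, $s$ and $V$.
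\end{corollary}

\section{Uniform convergence of the Derivatives of the Kernel Density Estimator}
\label{sec:derivative}

Derivatives require no separate argument. The following recovers Theorem 20 of \citet{KimSRW2019}.

\begin{corollary}
\label{cor:derivative}
Let $\alpha$ be a multi-index. Suppose that $D^\alpha K$ exists, is bounded and satisfies Assumptions~\ref{ass:integrable} and~\ref{ass:vc} in place of $K$, and that $D^\alpha p_h=\mathbb E[D^\alpha\hat p_h]$. Then Theorem~\ref{thm:main} holds for $D^\alpha\hat p_h-D^\alpha p_h$, with $K$ replaced by $D^\alpha K$ and $d$ by $d+|\alpha|$.
\end{corollary}

\appendix
\clearpage
\section*{\centerline{SUPPLEMENTARY MATERIAL}}

\section{Backgrounds and Basic Definitions}
\label{app:background}

A statement holds with probability at least $1-\delta$ if it holds on a measurable set of at least that probability. Our only measurability requirement is that the event in Lemma~\ref{lem:two} be measurable for the completed product measure. This holds if $\F$ is countable or separable in the supremum norm, which is the hypothesis under which \citet{KimSRW2019} invoke Talagrand's inequality. For the kernel classes it also holds whenever $\X$ is Borel, since the complement of the event is then a projection of a Borel set. No measurable choice of nets or of functions is needed.

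\section{Proof for Section~\ref{sec:dimension}}

Lemma~\ref{lem:ball} follows from the definition and a count of balls.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
The exponents satisfying \eqref{eq:dim} form an interval containing $0$, and by the choice of $\epsilon$ this interval contains $s$. So the bound holds for all $r$ up to some $r_0>0$. For $r>r_0$, use $P(\B(x,r))\le1\le(r/r_0)^s$.

If $P(\X)>0$, some bounded subset of $\X$ has mass $c>0$. As $r\to0$, this subset is covered by $O(r^{-d})$ balls of radius $r$ centered in $\X$. Hence $c=O(r^{s'-d})$ for every exponent $s'$ satisfying \eqref{eq:dim}, which forces $s'\le d$.
\end{proof}

\section{Uniform convergence on a function class}
\label{app:class}

Let $\F$ be as in Theorem~\ref{thm:class}, and let $P_n'$ be the empirical measure of an independent copy $X_1',\dots,X_n'$ of the sample. For $k\ge1$ put
\[
J_k:=(2^kA)^\nu,\qquad t_k:=\log(J_k^4/\delta),\qquad a_k:=\sqrt{8t_k/n}.
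\]
Since $A\ge2$ and $\nu\ge1$, we have $J_k\ge2^{k+1}$ and $t_{k+1}=t_k+4\nu\log2\le\frac32t_k$. In particular, $a_{k+1}\le\frac54a_k$.

We first compare the two samples. Note that the right side of \eqref{eq:two} does not involve $X_1,\dots,X_n$.

\begin{lemma}
\label{lem:two}
With probability at least $1-\delta/2$, for all $f\in\F$ and all integers $m\ge1$,
\begin{equation}
|P_nf-P_n'f|\le a_m\left(\|f\|_{P_n'}+7\cdot2^{-m}+\frac{a_m}2\right).
\label{eq:two}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Exchanging $X_i$ with $X_i'$ for any set of indices preserves the joint law. It therefore suffices to fix the $2n$ points, exchange each pair independently with probability $1/2$, and prove the claim for this randomness alone. The measure $Q:=(P_n+P_n')/2$ is not affected by the exchanges.

Write $\Delta g:=P_ng-P_n'g$. For a fixed function $g$, we have $\Delta g=n^{-1}\sum_i\xi_ic_i$, where the $\xi_i$ are independent uniform signs and $c_i$ is the difference of the values of $g$ on the $i$th pair. As $\sum_ic_i^2\le4n\|g\|_Q^2$, Proposition~\ref{prop:hoeffding} shows that
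\begin{equation}
|\Delta g|\le a_k\|g\|_Q
\label{eq:test}
\end{equation}
fails with probability at most $2e^{-t_k}=2\delta J_k^{-4}$.

For $k\ge1$, choose a $2^{-k}$-net $N_k\subset\F$ in $L_2(Q)$ with $|N_k|\le J_k$, and let $N_0:=\emptyset$. At level $k$ we require \eqref{eq:test} for the at most $3J_k^2$ functions
\[
u,\qquad u^2,\qquad u-w\qquad(u\in N_k,\ w\in N_{k-1}).
\]
The probability that some requirement fails at some level is at most
\[
6\delta\sum_{k\ge1}J_k^{-2}\le6\delta\sum_{k\ge1}4^{-k-1}=\frac\delta2.
\]
Suppose that none fails. The rest of the proof is deterministic.

Given $f$ and $m$, pick $f_k\in N_k$ with $\|f-f_k\|_Q\le2^{-k}$, and set $u:=f_m$. Then $\Delta f_k\to\Delta f$, because $|\Delta g|\le2\|g\|_Q$ for every $g$. Also $\|f_k-f_{k-1}\|_Q\le3\cdot2^{-k}$. Telescoping and using \eqref{eq:test},
\begin{equation}
|\Delta f|\le|\Delta u|+\sum_{k>m}|\Delta(f_k-f_{k-1})|
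\le a_m\|u\|_Q+3\sum_{k>m}2^{-k}a_k
\le a_m\left(\|u\|_Q+5\cdot2^{-m}\right),
\label{eq:chain}
\end{equation}
where the last step uses $a_{k+1}\le\frac54a_k$ and $\sum_{j\ge1}(5/8)^j=5/3$.

It remains to bound $\|u\|_Q$. Since $|u|\le1$, we have $\|u^2\|_Q\le\|u\|_Q$, and \eqref{eq:test} for $u^2$ gives
\[
\|u\|_Q^2=P_n'u^2+\tfrac12\Delta(u^2)\le\|u\|_{P_n'}^2+\tfrac12a_m\|u\|_Q.
\]
For nonnegative numbers, $v^2\le b^2+cv$ implies $v\le b+c$. Together with $P_n'\le2Q$, this yields
\[
\|u\|_Q\le\|u\|_{P_n'}+\frac{a_m}2\le\|f\|_{P_n'}+\sqrt2\cdot2^{-m}+\frac{a_m}2.
\]
Substituting into \eqref{eq:chain} proves \eqref{eq:two}.
\end{proof}

Theorem~\ref{thm:class} now follows by choosing one good second sample for each function.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Call $(X_1,\dots,X_n)$ \emph{good} if, conditionally on it, the event of Lemma~\ref{lem:two} has probability greater than $1/2$. By that lemma and Markov's inequality, the sample is good with probability at least $1-\delta$.

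Fix a good sample, and then any $\sigma\in(0,1]$ and $f\in\F$ with $Pf^2\le\sigma^2$. The variable
\[
P_n'f^2+n(P_n'f-Pf)^2
\]
has mean at most $2\sigma^2$, so it is at most $4\sigma^2$ with probability at least $1/2$. Hence some realization of the second sample satisfies both this bound and \eqref{eq:two} for all $m$. For that realization, $\|f\|_{P_n'}\le2\sigma$ and $|P_n'f-Pf|\le2\sigma/\sqrt n$. Take $m\ge1$ with $\sigma/2\le2^{-m}<\sigma$. Then
\[
|P_nf-Pf|\le a_m\left(9\sigma+\frac{a_m}2\right)+\frac{2\sigma}{\sqrt n}\le10\,\sigma a_m+\frac{a_m^2}2,
\]
since $a_m\ge2/\sqrt n$. Finally, $2^m\le2/\sigma$ gives $a_m^2\le8L(\sigma)/n$, and $10\sqrt8<29$.
\end{proof}

\section{Proof for Section~\ref{sec:kde}}

For Lemma~\ref{lem:moment} we bound the monotone function $G$ by a local average.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
If $s=0$, take $V=\|K\|_\infty^2$. Otherwise $I:=\int_0^\infty t^{s-1}G(t)\,dt$ is finite, because $G$ is bounded, $0<s\le\dv$ and Assumption~\ref{ass:integrable} holds. Let $X\sim P$ and $U:=\|x-X\|/h$. By Lemma~\ref{lem:ball}, $\mathbb P(U<t)\le M(ht)^s$, so $U>0$ almost surely. As $G$ is nonincreasing,
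\[
K_{x,h}(X)^2\le G(U)\le2\int_{U/2}^UG(t)\,\frac{dt}t.
\]
Taking expectations,
\[
PK_{x,h}^2\le2\int_0^\infty\mathbb P(U<2t)\,G(t)\,\frac{dt}t\le2^{s+1}MI\,h^s.\qedhere
\]
\end{proof}

\subsection{Proof for Section~\ref{subsec:ray}}

Theorem~\ref{thm:main} is obtained by inserting Lemma~\ref{lem:moment} into Theorem~\ref{thm:class}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa:=\|K\|_\infty$, and work on the event of Theorem~\ref{thm:class} for the class in Assumption~\ref{ass:vc}. Given $x\in\X$ and $h\ge l_n$, set
\[
f:=K_{x,h}/\kappa,\qquad\sigma:=\min\{1,\sqrt{Vh^s}/\kappa\}.
\]
Then $Pf^2\le\sigma^2$ by Lemma~\ref{lem:moment}. Since $\log(2/\delta)\ge\log2$,
\begin{equation}
L(\sigma)\le4\nu\log(2A)+4\nu\left(\log\frac\kappa{\sqrt V}\right)_++2\nu s\left(\log\frac1h\right)_++\log\frac1\delta\le c\,\Lambda(h),
\label{eq:L}
\end{equation}
where $c$ depends only on $A$, $\nu$, $\kappa$ and $V$. By \eqref{eq:identity} and \eqref{eq:class},
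\[
|\hat p_h(x)-p_h(x)|=\frac\kappa{h^d}\,|P_nf-Pf|\le29\sqrt{\frac{cV\Lambda(h)}{nh^{2d-s}}}+\frac{4c\kappa\Lambda(h)}{nh^d},
\]
which is \eqref{eq:each}. If $s\le2d$, the right side is nonincreasing in $h$, so it is largest at $h=l_n$. Now \eqref{eq:ray} follows from $\Lambda(l_n)\le2d(\log(1/l_n))_++\log(2/\delta)$ and $\sqrt{a+b}\le\sqrt a+\sqrt b$.
\end{proof}

\subsection{Proof for Section~\ref{subsec:fixed}}

For Corollary~\ref{cor:fixed} only the covering condition has to be checked.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Again let $\kappa:=\|K\|_\infty$. By comparing volumes, $\X$ has a $\rho$-net of at most $(1+2R/\rho)^d$ points. Also $\|K_{x,h}-K_{y,h}\|_\infty\le M_K\|x-y\|/h$. Taking $\rho=\eta\kappa h/M_K$ shows that $\{K_{x,h}/\kappa:x\in\X\}$ satisfies \eqref{eq:cover} with $\nu=d$ and $A=2+2RM_K/(\kappa h)$. The proof of \eqref{eq:each} now applies. The only change is that, in \eqref{eq:L}, $\log(2A)$ is bounded by a constant plus $(\log(1/h))_+$.
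\end{proof}

\section{Proof for Section~\ref{sec:derivative}}

\begin{proof}[Proof of Corollary~\ref{cor:derivative}]
We have $D^\alpha\hat p_h(x)-D^\alpha p_h(x)=h^{-d-|\alpha|}(P_n-P)(D^\alpha K)_{x,h}$. This is \eqref{eq:identity} for the kernel $D^\alpha K$, with exponent $d+|\alpha|$. The proof of Theorem~\ref{thm:main} uses $d$ only through that exponent, so it applies unchanged.
\end{proof}

\end{document}
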